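\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Homeo}{Homeo}
\renewcommand{\thepart}{\Roman{part}}

\begin{document}

\title{Transformation Groups of Continuous Pseudo-Riemannian Metrics and their Lie Structure}
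\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isometries and conformal transformations of pseudo-Riemannian metrics of arbitrary signature whose coefficients are merely continuous. We show that the closure of the isometry group among homeomorphisms is a Lie group satisfying the classical dimension bound, which extends the Myers--Steenrod theorem to this class. The same holds for the conformal group of a closed manifold of dimension at least three. The main tool is a Lie criterion which tests each transformation only at the scale of its own displacement. We also obtain a unique continuation theorem for isometries, and applications to other continuous geometric structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pseudo-Riemannian metrics are basic examples of rigid geometric structures. When such a metric is smooth, its symmetries are determined by a finite jet at one point, and they form a Lie group. We refer to \cite{Kobayashi} for the classical theory, and to \cite{DG,Melnick} for the dynamical questions built on it. In this paper, we ask how much of this rigidity remains when the metric has no derivatives.

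Myers and Steenrod proved in 1939 that the isometry group of a smooth Riemannian manifold is a Lie group \cite{MS}. In indefinite signature this follows from Nomizu's theorem on affine transformations \cite{Nomizu}, and for conformal groups from Kobayashi's theorem on structures of finite type \cite{Kobayashi}. Frances and Melnick showed that the conformal group is moreover closed in the group of homeomorphisms \cite{FM}; see \cite{Erickson} for general Cartan geometries. In indefinite signature, all of these arguments start from a connection.

We first fix terminology. Manifolds are smooth, connected, second countable and without boundary, and $\Homeo(M)$ carries the compact-open topology.

\begin{definition}
A {\normalfont continuous metric of signature $(p,q)$} on a manifold $M$ of dimension $n=p+q$ is a continuous field $g$ of nondegenerate quadratic forms of that signature. We let $\Isom(M,g)$ be the group of $C^1$ diffeomorphisms $f$ with $f^*g=g$, and $\Conf(M,g)$ the group of those with $f^*g=\lambda g$ for some positive function $\lambda$. Their closures in $\Homeo(M)$ are denoted by $\overline{\Isom}(M,g)$ and $\overline{\Conf}(M,g)$.
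\end{definition}

\begin{remark}
It is natural to allow homeomorphisms. Even for continuous Riemannian metrics, distance preserving maps need not be $C^1$ \cite{CH}.
\end{remark}

Rough metrics of high signature occur in hyperbolic dynamics. For instance, a symplectic Anosov diffeomorphism preserves the metric of signature $(m,m)$ obtained by pairing its stable and unstable bundles (compare \cite{Kanai}), and these bundles are rarely differentiable.

\begin{problem}[Myers--Steenrod in class $C^0$]\label{problem}
Are the isometries, and for $n\ge3$ the conformal transformations, of a continuous pseudo-Riemannian metric contained in a finite-dimensional Lie transformation group?
\end{problem}

The Riemannian case is well understood. For H\"older metrics, distance preserving maps are differentiable; see \cite{CH,MT,Pediconi}. For continuous metrics, they form a locally compact group \cite{DW} of locally Lipschitz maps, which is Lie by the theorem of Repov\v{s} and \v{S}\v{c}epin \cite{RS}. Local isometries are studied in \cite{LN}, and Martin's theorem on quasiconformal groups \cite{Martin} applies to conformal maps. In each case, compactness of $O(n)$ provides equicontinuity at the outset.

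In indefinite signature there is no invariant distance, and the isometry equation does not bound the derivative. Braun, Gigli, McCann, Ohanyan and S\"amann proved that isometries between $C^1$ metrics of any signature are $C^2$ \cite[Proposition 26]{BGMOS}. Such isometries therefore preserve a continuous parallelism on the frame bundle. Braun \cite{Braun} studies the regularity of Lorentzian isometries for rougher metrics, including locally Lipschitz ones. For a continuous metric there is no such parallelism, and when $p,q\ge2$ there is no causal order or time separation to take its place. We know of no solution of Problem \ref{problem} in the literature. The recently announced proof of the Hilbert--Smith conjecture \cite{OpenAI} does not give one, since it assumes local compactness, which is the main difficulty here. We do not use it.

Our results go beyond these works in three respects:
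\begin{itemize}
\item No derivative and no modulus of continuity is required of the metric.
\item The signature is arbitrary, and there is no causality or completeness assumption.
\item No bound on the derivatives of the transformations is assumed.
\end{itemize}

\begin{theorem}[Main Theorem]\label{thm:isom}
Let $g$ be a continuous metric of any signature on an $n$-manifold $M$. Then $\overline{\Isom}(M,g)$, with the compact-open topology, is a Lie group of dimension at most $n(n+1)/2$.
\end{theorem}

\begin{theorem}[Conformal Groups]\label{thm:conf}
Let $g$ be a continuous metric of any indefinite signature on a closed manifold $M$ of dimension $n\ge3$. Then $\overline{\Conf}(M,g)$, with the compact-open topology, is a Lie group of dimension at most $(n+1)(n+2)/2$.
\end{theorem}

\begin{remark}
Both bounds are attained, and Theorem \ref{thm:conf} fails for $n=2$ (Section \ref{sec:standard}). We do not prove Theorem \ref{thm:conf} for open manifolds. Nor do we claim that every element of these closures is $C^1$.
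\end{remark}

For the groups of diffeomorphisms themselves we obtain the following.

\begin{corollary}[Finite Dimensionality]\label{cor:arc}
Let $H=\Isom(M,g)$, or let $H=\Conf(M,g)$ with $(M,g)$ as in Theorem \ref{thm:conf}. Then $H$ has no small subgroups. The path component of the identity in $H$ is the image of a connected Lie group under a continuous injective homomorphism, and that group satisfies the corresponding dimension bound.
\end{corollary}

The classical proof rests on the fact that an isometry is determined by its $1$-jet at a point. This is false for continuous metrics (Section \ref{sec:exotic}). However, slightly more than the $1$-jet suffices.

\begin{theorem}[Unique Continuation]\label{thm:uc}
Let $g$ be a continuous metric on $M$ and $f\in\overline{\Isom}(M,g)$. Suppose that $f(y)=y+O(|y-x|^{1+\theta})$ in a chart around some point $x$, where $\theta>0$. Then $f=\id$. In particular, an isometry of class $C^{1,\theta}$ is determined by its $1$-jet at one point.
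\end{theorem}

We end with two applications to other structures. The first covers the Anosov example above, as well as its lifts to covering spaces.

\begin{corollary}[Lagrangian Splittings]\label{cor:lagr}
Let $\omega$ be a continuous nondegenerate $2$-form on $M$ and $TM=E^s\oplus E^u$ a continuous Lagrangian splitting. The group of $C^1$ diffeomorphisms preserving $\omega$, $E^s$ and $E^u$ has a Lie group as its closure in $\Homeo(M)$.
\end{corollary}

The second extends the theorem of Boothby, Kobayashi and Wang \cite{BKW} to continuous almost complex structures.

\begin{theorem}[Elliptic Structures]\label{thm:elliptic}
Let $A_1,\dots,A_m$ be continuous fields of endomorphisms of the tangent bundle of a closed manifold $M$. Suppose that at no point does an endomorphism of rank one commute with all of them. Then the group of $C^1$ diffeomorphisms preserving every $A_i$ has a Lie group as its closure in $\Homeo(M)$.
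\end{theorem}

\section{Outline and organization of the paper}

The paper has four parts. The main arguments are in the first and the last two.

\subsection{Parts I and II: A Lie Criterion and Examples}
Suppose that a transformation moves points by at most $\delta$. We magnify a ball of radius comparable to $\delta$, and ask that the transformation look roughly like a translation there. Groups with this property are called \emph{tame}. Tameness says nothing directly about a given transformation at scales below $\delta$. The group law supplies the missing control: if $f$ and $f'$ nearly agree at scale $\delta$, then $f'f^{-1}$ has smaller displacement, and so it can be tested at a smaller scale. Iterating gives local compactness. Part II contains examples which show the limits of the theorems.

\subsection{Part III: Blow-up Limits}
After magnification, a continuous metric is almost constant. We show that the magnified transformations converge to symmetries of the flat model, although their derivatives may be unbounded. For isometries, we exchange the negative coordinates of source and target. This turns the graph of the map into the graph of an almost Euclidean isometry. For conformal maps, a degree argument on spacelike and timelike discs shows that a limit of graphs respects the sign of the separation between points. We then classify the relations with this property.

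\subsection{Part IV: Constructing the Lie Structure}
Part III implies tameness. On open manifolds we must also propagate smallness from one ball to all of $M$, which we do by studying the powers of a transformation. Since isotropy representations are not available, the dimension bounds are proved with the Borsuk--Ulam theorem.

\subsection{Where the Proofs Are}
\mbox{}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Result & Location\\
\hline\hline
Theorems \ref{thm:isom} and \ref{thm:conf} & Section \ref{sec:proofs}\\
\hline
Theorem \ref{thm:uc} & Section \ref{sec:uc}\\
\hline
Corollaries \ref{cor:arc} and \ref{cor:lagr}, Theorem \ref{thm:elliptic} & Section \ref{sec:applications}\\
\hline
\end{tabular}
\end{center}

\part{Preliminaries and a Lie Criterion}

\section{Topological group foundations}

\subsection{Classical results}
The group $\Homeo(M)$ is Polish \cite{Arens}, and so are its closed subgroups. A Polish group is complete in its two-sided uniformity \cite[Section 1.2]{BK}. That is, if $f_kf_l^{-1}\to e$ and $f_k^{-1}f_l\to e$ as $k,l\to\infty$, then $(f_k)$ converges. We also use the solution of Hilbert's fifth problem \cite{MZ}.

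\begin{theorem}[Gleason--Yamabe]\label{thm:GY}
A locally compact group is a Lie group if some neighborhood of the identity contains no nontrivial subgroup.
\end{theorem}

\subsection{Tame groups}
Fix a distance $d$ inducing the topology of $M$, and let $B(x,r)$ denote the closed ball. For $A\subset M$, $s>0$ and $f\in\Homeo(M)$, put
\[
\norm{f}_A=\sup_{y\in A}\max\{d(fy,y),\,d(f^{-1}y,y)\},\qquad A^{-s}=\{x: B(x,s)\subset A\}.
\]
Note that $A^{-(s+t)}\subset(A^{-s})^{-t}$, and that $M^{-s}=M$.

\begin{definition}\label{def:tame}
A subgroup $G\subset\Homeo(M)$ is {\normalfont tame} with constant $C\ge1$ if for every compact $K\subset M$ there is $\delta_K>0$ with the following property. Whenever $x\in K$, $0<\delta\le\delta_K$, and $f\in G$ satisfies $\norm{f}_{B(x,C\delta)}\le\delta$, we have
\begin{enumerate}[label={\normalfont(T\arabic*)}]
\item\label{T1} $d(fx,fy)\le\delta/10$ for all $y\in B(x,\delta/20)$, and
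\item\label{T2} $d(f^2x,x)\ge 2d(fx,x)-\delta/3$.
\end{enumerate}
\end{definition}

We always decrease $\delta_K$ so that the balls $B(x,C\delta_K)$, $x\in K$, are compact. Condition \ref{T2} is a coarse form of the growth of displacement under iteration, which is familiar from the theory of differentiable transformation groups \cite{BM,MZ}.

\begin{lemma}\label{lem:tame}
Let $G$ be tame, $K$ compact, $A\subset K$ and $\delta\le\delta_K$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $f\in G$ and $\norm{f^j}_A\le\delta$ for $1\le j\le 2^m$, then $\norm{f}_{A^{-3C\delta}}\le(2/3)^m\delta$.
\item Every sequence $f_k\in G$ with $\norm{f_k}_A\le\delta$ has a subsequence along which $\norm{f_kf_l^{-1}}_{A^{-4C\delta}}\to0$ as $k,l\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $j\le2^{m-1}$ and $x\in A^{-C\delta}$. Applying \ref{T2} to $f^{\pm j}$ gives $2d(f^{\pm j}x,x)\le\delta+\delta/3$. Thus the hypothesis holds with $(A,\delta,m)$ replaced by $(A^{-C\delta},2\delta/3,m-1)$. We iterate, and use $\sum_{i\ge0}(2/3)^i=3$.

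For (b), choose a finite set $P\subset A^{-C\delta}$ such that every point of $A^{-C\delta}$ is within $\delta/20$ of $P$. Pass to a subsequence such that $d(f_kx,f_lx)\le\delta/10$ for all $x\in P$ and all $k,l$. By \ref{T1}, $d(f_ky,f_ly)\le3\delta/10$ for all $y\in A^{-C\delta}$. If $z\in A^{-2C\delta}$, then $y=f_l^{-1}z$ lies in $A^{-C\delta}$. By the symmetry in $k$ and $l$, it follows that
\[
\norm{f_kf_l^{-1}}_{A^{-2C\delta}}\le\delta/2.
\]
Now repeat the argument for the sequence $f_kf_1^{-1}$, the set $A^{-2C\delta}$ and the bound $\delta/2$. The new sequence has the same quotients $f_kf_l^{-1}$. After $i$ steps these have displacement at most $2^{-i}\delta$ on a set containing $A^{-4C\delta}$. A diagonal subsequence is as required.
\end{proof}

\begin{theorem}[Lie Criterion]\label{thm:criterion}
Let $G\subset\Homeo(M)$ be a closed tame subgroup. Suppose that either $M$ is compact, or
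\begin{itemize}
\item[{\normalfont(UC)}] every sequence $f_k\in G$ with $\norm{f_k}_V\to0$ for some nonempty open set $V$ converges to $\id$ in $G$.
\end{itemize}
Then $G$ is a Lie group.
\end{theorem}

\begin{proof}
If $M$ is compact, take $K=M$ and $\delta=\delta_K$. Otherwise, take a compact set $K$ and $\delta\le\delta_K$ such that $K^{-4C\delta}$ has nonempty interior. In both cases, a sequence whose displacement on $K^{-4C\delta}$ tends to zero converges to $\id$ in $G$.

The set $W=\{f\in G:\norm{f}_K\le\delta\}$ is a symmetric neighborhood of the identity. Given a sequence in $W$, apply Lemma \ref{lem:tame}(b) to it and then to the sequence of inverses. The resulting subsequence is Cauchy for the two-sided uniformity, so it converges. Hence $G$ is locally compact. If all powers of $f$ lie in $W$, then $f$ is the identity on $K^{-3C\delta}$ by Lemma \ref{lem:tame}(a), and so $f=\id$. Now apply Theorem \ref{thm:GY}.
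\end{proof}

\section{Geometric foundations}

\subsection{Blow-ups}\label{sec:blowups}
Write vectors of $\R^n=\R^p\times\R^q$ as $v=(v_+,v_-)$. Let $|\cdot|$ be the Euclidean norm and $B_R$ the closed Euclidean ball of radius $R$ about $0$. Put $Q(v)=|v_+|^2-|v_-|^2$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$.

Choose a Riemannian metric $h_0$ on $M$, write $g=h_0(A\cdot,\cdot)$, and set $h=h_0(|A|\cdot,\cdot)$. This is a continuous Riemannian metric, and every tangent space has a basis in which $(g,h)=(Q,|\cdot|^2)$. From now on, $d$ is the length distance of $h$.

\begin{definition}
A {\normalfont blow-up sequence} $(x_k,r_k)$ consists of points $x_k\to x_\infty$ of $M$ and positive numbers $r_k\to0$. We fix a chart $\kappa$ in which $(g,h)=(Q,|\cdot|^2)$ at $x_\infty$, and put
\[
\iota_k(v)=\kappa^{-1}(\kappa(x_k)+r_kv),\qquad g_k=r_k^{-2}\iota_k^*g.
\]
The {\normalfont blow-ups} of homeomorphisms $f_k$ are the maps $\hat f_k=\iota_k^{-1}f_k\iota_k$, where these are defined.
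\end{definition}

By continuity, $g_k\to Q$ uniformly on $B_{R_k}$ whenever $r_kR_k\to0$. Also, $r_k^{-1}d(\iota_kv,\iota_kw)\to|v-w|$ uniformly on compact sets. For $R'<R<R''$ and large $k$, we have $B(x_k,R'r_k)\subset\iota_k(B_R)\subset B(x_k,R''r_k)$. We use these facts without further comment.

\subsection{The model groups}\label{sec:models}
We treat two cases in parallel.

In the \emph{isometric case}, $G=\overline{\Isom}(M,g)$ and $S$ is the group of affine isometries of $(\R^n,Q)$.

In the \emph{conformal case}, $(M,g)$ is as in Theorem \ref{thm:conf}, $G=\overline{\Conf}(M,g)$, and $S=PO(p+1,q+1)$ is the M\"obius group. It acts analytically and faithfully on the connected quadric
\[
\mathrm{Ein}^{p,q}=\{[s:v:t]:Q(v)=st\},
\]
which contains $\R^n$ as the open set $\{[1:v:Q(v)]\}$. The group $S$ contains the inversion $I(v)=v/Q(v)$, and the affine maps whose linear part multiplies $Q$ by a positive constant.

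In both cases, elements of $S$ which agree on a nonempty open set are equal. The Lie algebra $\mf s$ consists of polynomial vector fields of degree at most two. Its dimension is $n(n+1)/2$ or $(n+1)(n+2)/2$, respectively.

\begin{lemma}\label{lem:constants}
There are a norm on $\mf s$, with closed unit ball $\mf b$, and $\ve\in(0,1)$ such that
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\exp$ is injective on $2\mf b$,
\item every $F\in\exp\mf b$ maps $B_2$ into $\R^n$ and satisfies $\norm{DF-\id}\le1/10$ there, and
\item every $F\in S$ with $|F(v)-v|\le\ve$ on $B_1$ lies in $\exp\mf b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any sufficiently large multiple of a given norm satisfies (a) and (b). For (c), we must show that if $F_j\in S$ converges to the identity uniformly on $B_1$, then it does so in $S$. This is clear for affine maps. In the conformal case, represent $F_j$ projectively by a matrix of norm one, and let $A\neq0$ be a limit point of these matrices. Every vector $(1,v,Q(v))$ with $v\in B_1$ is an eigenvector of $A$. Its eigenvalue is continuous in $v$, hence constant. These vectors span $\R^{n+2}$, so $A$ is scalar.
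\end{proof}

We fix this norm and this $\ve$ for the rest of the paper.

\part{Examples}

\section{Standard and exotic examples}

\subsection{The homogeneous models}\label{sec:standard}
The bound of Theorem \ref{thm:isom} is attained by $(\R^n,Q)$. That of Theorem \ref{thm:conf} is attained by $\mathrm{Ein}^{p,q}$. On the torus with the metric $dx\,dy$, every product of two orientation preserving circle diffeomorphisms is conformal. So the assumption $n\ge3$ is necessary.

\subsection{An isometry with trivial $1$-jet}\label{sec:exotic}
Let $p,q\ge1$ and $n\ge3$. Choose the generator $H\in\mf{so}(p,q)$ of a boost and a null rotation $u\ne\id$ such that $e^{-tH}ue^{tH}\to\id$ as $t\to\infty$. Let $t(r)$ be a smooth function on $(0,\infty)$ such that $|rt'(r)|\,\norm{H}\le1/2$ everywhere, while $t(r)\to\infty$ and $rt'(r)\to0$ as $r\to0$. A small multiple of $\log\log(1/r)$, cut off away from $0$, will do. On $\R^n\setminus\{0\}$ define
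\[
\Phi(x)=e^{t(|x|)H}x,\qquad\text{so that}\qquad D\Phi(x)=e^{t(|x|)H}(\id+E(x)),
\]
where $\norm{E}\le1/2$ and $E(x)\to0$ as $x\to0$.

For $y\ne0$, put $m_y(r)=|e^{-t(r)H}y|/r$. The derivative of $\log m_y$ with respect to $\log r$ lies in $[-3/2,-1/2]$. Hence $m_y(r)=1$ for exactly one $r$, and $\Phi$ is a diffeomorphism of $\R^n\setminus\{0\}$. The metric $g=\Phi^*Q=Q\circ(\id+E)$ extends continuously to $\R^n$.

Let $f=\Phi^{-1}u\Phi$, with $f(0)=0$. Put $s=|x|$, $s'=|f(x)|$ and $u_s=e^{-t(s)H}ue^{t(s)H}$. For $y=u\Phi(x)$, we have $m_y(s')=1$ and $m_y(s)=|u_sx|/s\to1$ as $x\to0$. So $s'/s\to1$, and $t(s)-t(s')\to0$. Therefore $A_x=e^{(t(s)-t(s'))H}u_s\to\id$. Since
\[
f(x)=A_xx,\qquad Df(x)=(\id+E(fx))^{-1}A_x(\id+E(x)),
\]
the map $f$ is a nontrivial $C^1$ isometry of $g$ with $f(0)=0$ and $Df(0)=\id$. Thus the error term in Theorem \ref{thm:uc} cannot be weakened to $o(|y-x|)$.

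\part{Blow-up Limits}

\section{Limits of isometries}

For linear maps, the exchange of coordinates used below is the Potapov--Ginzburg transform \cite{AI}. It reduces the problem to the stability of Euclidean isometries, which goes back to John \cite{John}.

\begin{proposition}\label{prop:isom}
Let $(x_k,r_k)$ be a blow-up sequence, and let $f_k\in\overline{\Isom}(M,g)$ satisfy $\norm{f_k}_{B(x_k,r_k)}\le r_k$. Then a subsequence of $\hat f_k$ converges to an affine isometry of $(\R^n,Q)$, uniformly on every compact subset of $\R^n$.
\end{proposition}

\begin{proof}
Choose $R_k\to\infty$ with $r_kR_k\to0$. We may assume that $f_k\in\Isom(M,g)$, at the cost of an error $o(r_k)$ on $\iota_k(B_{R_k})$. The set
\[
\Gamma_k=\{(v,w):|v|,|w|<R_k,\ f_k\iota_k(v)=\iota_k(w)\}
\]
is an $n$-dimensional $C^1$ submanifold which is closed in $\{|v|,|w|<R_k\}$. Its tangent vectors $(\xi,\eta)$ satisfy $g_k(\xi)=g_k(\eta)$. Hence $|Q(\xi)-Q(\eta)|\le o(1)(|\xi|^2+|\eta|^2)$, uniformly on $\Gamma_k$. Use the orthogonal coordinates
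\[
\alpha=(v_+,w_-),\qquad\beta=(w_+,v_-)
\]
on $\R^{2n}$, in which $Q(v)-Q(w)=|\alpha|^2-|\beta|^2$. There are then constants $L_k\to1$ such that
\begin{equation}\label{eq:ginzburg}
L_k^{-1}|\alpha(\zeta)|\le|\beta(\zeta)|\le L_k|\alpha(\zeta)|\qquad\text{for all }\zeta\in T\Gamma_k.
\end{equation}
In particular, $\alpha$ and $\beta$ restrict to local diffeomorphisms $\Gamma_k\to\R^n$.

The points $z_k=(0,\hat f_k(0))\in\Gamma_k$ are bounded. By \eqref{eq:ginzburg}, for large $k$, lifting a path through $\alpha$ at most doubles its length. So the lift from $z_k$ of a path of length at most $R_k/4$ stays in a compact subset of $\Gamma_k$, and it exists along the whole path. Lifting radii gives a $C^1$ section $a\mapsto(a,T_ka)$ of $\alpha$ through $z_k$, written in the coordinates $(\alpha,\beta)$. It is defined on the open ball of radius $R_k/4$ about $\alpha(z_k)$, and $T_k$ is $L_k$-Lipschitz. In the same way, $\beta$ has a section $b\mapsto(T_k'b,b)$ through $z_k$, with $T_k'$ $L_k$-Lipschitz. By uniqueness of lifts through $\beta$, we have $T_k'T_k=\id$ on the ball of radius $R_k/8$ about $\alpha(z_k)$.

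Pass to a subsequence such that $T_k\to T$ and $T_k'\to T'$ locally uniformly on $\R^n$. Both limits are $1$-Lipschitz, and $T'T=\id$. So $T$ preserves Euclidean distances, and it is affine. Its graph is an affine $n$-plane $\Pi$ whose direction vectors satisfy $Q(\xi)=Q(\eta)$.

The graph of $\hat f_k$ over $B_{1/2}$ is a connected, uniformly bounded subset of $\Gamma_k$ containing $z_k$. By uniqueness of lifts, it lies in the graph of $T_k$. Hence the projection of $\Pi$ to the coordinate $v$ contains $B_{1/2}$. Therefore $\Pi=\{w=F(v)\}$ for an affine map $F$, which is an isometry of $Q$.

Finally, the $v$-coordinate of $(a,T_ka)$ converges locally uniformly to an affine isomorphism in the variable $a$. By Brouwer degree, for every $R$ there is $R'$ such that its values on $B_{R'}$ cover $B_R$ for large $k$. Then $\hat f_k$ is defined on $B_R$, and its graph over $B_R$ is within $o(1)$ of $\Pi$. This is the required convergence.
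\end{proof}

\section{Limits of conformal maps}

In this section $p,q\ge1$ and $n\ge3$. The conformal factor is not controlled, so there is no analogue of \eqref{eq:ginzburg}.

\subsection{Relations which respect the sign of $Q$}
Let $\mc N(x)=\{y:Q(y-x)=0\}$ denote the null cone at $x$.

\begin{lemma}\label{lem:cone}
Every affine hyperplane meets $\mc N(x)$ in a nowhere dense subset of $\mc N(x)$. So does $\mc N(x')$, for every $x'\neq x$.
\end{lemma}

\begin{proof}
The tangent space of $\mc N(x)$ at $y\ne x$ is $(y-x)^\perp$. If a relatively open subset lay in a hyperplane, then $y-x$ would stay on a fixed line throughout that subset. This is impossible because $n-1\ge2$. For the second claim, note that $Q(y-x)-Q(y-x')$ is a nonconstant affine function of $y$.
\end{proof}

Steps 2 and 3 below prove a local theorem of Alexandrov type; see \cite{Alexandrov,Lester} for classical results of this kind. Coordinates defined by light cones are used in a similar way in \cite{HKM}. We need a version for relations which are not known to be maps.

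\begin{proposition}\label{prop:relation}
Let $\Gamma\subset\R^n\times\R^n$ be a compact set such that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $|z-x|\le1$ for all $(x,z)\in\Gamma$,
\item both projections of $\Gamma$ contain $B_{20}$, and
\item $Q(x-x')\,Q(z-z')\ge0$ for all $(x,z),(x',z')\in\Gamma$.
\end{enumerate}
Then over $U=\{|x|<9\}$, the set $\Gamma$ is the graph of a M\"obius transformation.
\end{proposition}

\begin{proof}
Write $\Gamma(x)=\{z:(x,z)\in\Gamma\}$.

\emph{Step 1: $\Gamma(x)$ is a single point for $x\in B_{10}$.} Suppose that it contains two points $z_1\ne z_2$. The set $\mc N(z_1)\cap\mc N(z_2)$ lies in an affine hyperplane $H$. Every Euclidean unit vector makes an angle of at most $\pi/4$ with some null vector. Applying this to the normal of $H$, we find a unit null vector $\nu$ such that $x+2\nu$ is at distance at least $\sqrt2$ from $H$. So
\[
P=\{y\in\mc N(x):0<|y-x|<3,\ \operatorname{dist}(y,H)>1\}
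\]
is a nonempty open subset of $\mc N(x)$.

Let $y\in P$. It is a limit of points at which $Q(\cdot-x)>0$. By (ii), (iii) and compactness, there is $w^+\in\Gamma(y)$ with $Q(w^+-z_i)\ge0$ for $i=1,2$. Likewise there is $w^-\in\Gamma(y)$ with $Q(w^--z_i)\le0$ for $i=1,2$. If $w^+=w^-$, then this point lies in $H$, which contradicts (i). So $w^+\ne w^-$.

Consider the shell $\Sigma=\{w:1<|w-x|<6\}\subset B_{20}$. Since $|w^+-x|<4$, the cone $\mc N(w^+)$ has a point in $\Sigma$ other than its vertex. By Lemma \ref{lem:cone}, we may choose this point outside $\mc N(w^-)$. Near it, $Q(\cdot-w^+)$ takes both signs while $Q(\cdot-w^-)$ has constant sign. So the open set
\[
O_y=\{w\in\Sigma:Q(w-w^+)\,Q(w-w^-)<0\}
\]
is nonempty.

Now choose a dense sequence $w_j$ in $\Sigma$, and points $x_j$ with $(x_j,w_j)\in\Gamma$. By (i), $x_j\ne x$. For each $y\in P$ some $w_j$ lies in $O_y$, and then (iii) forces $Q(y-x_j)=0$. Hence $P\subset\bigcup_j\mc N(x_j)$. This contradicts Lemma \ref{lem:cone} and the Baire category theorem.

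\emph{Step 2: null lines are preserved.} Write $\Gamma(x)=\{F(x)\}$ for $x\in U$. The map $F$ is continuous because $\Gamma$ is compact. The hypotheses are symmetric in the two factors, so Step 1 also shows that $F$ is injective. By invariance of domain, $F$ is a homeomorphism onto an open set. Every point of $\mc N(x)$ is a limit of points where $Q(\cdot-x)$ is positive, and of points where it is negative. Applying (iii) to $F$ and to $F^{-1}$, we get
\begin{equation}\label{eq:null}
Q(x-x')=0\iff Q(Fx-Fx')=0\qquad(x,x'\in U).
\end{equation}

Let $x_0,x_1,x_2\in U$ be distinct points of a null line, and put $z_i=F(x_i)$. For any $y$, the function $Q(y-\cdot)$ is affine along this line. So $\mc N(x_0)\cap\mc N(x_1)\subset\mc N(x_2)$, and therefore
\[
F(U)\cap\mc N(z_0)\cap\mc N(z_1)\subset\mc N(z_2).
\]
By \eqref{eq:null}, the vectors $a=z_1-z_0$ and $b=z_2-z_0$ are null and orthogonal. Suppose that they are independent. Choose $\xi_0$ with $\langle\xi_0,a\rangle=0$ and $\langle\xi_0,b\rangle=1$. The vector $\xi=\xi_0-\frac12Q(\xi_0)b$ satisfies the same two equations and is null. For small $s\ne0$, the point $z_0+s\xi$ then violates the inclusion above. So $z_0,z_1,z_2$ lie on a null line.

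\emph{Step 3: $F$ is M\"obius.} Fix $y_*\in U$ and a vector $e$ with $Q(e)=1$. By Lemma \ref{lem:cone}, we can choose null vectors $\nu_0,\dots,\nu_n$, any $n$ of which are independent, with $\langle e,\nu_i\rangle=1/2$. Put $x_0=y_*-se$, where $s>0$ is so small that $x_0+t\nu_i\in U$ for $0\le t\le2s$. Let $z_0=F(x_0)$. By Step 2,
\[
F(x_0+t\nu_i)=z_0+\theta_i(t)\nu_i',
\]
where $\nu_i'$ is null and $\theta_i$ is continuous and injective, with $\theta_i(0)=0$.

For $y$ near $y_*$, put $Y=I(y-x_0)$ and $\tilde F(Y)=I(Fy-z_0)$. This is well defined by \eqref{eq:null}, and $\tilde F$ is a homeomorphism between open sets. The point $y$ lies on $\mc N(x_0+t\nu_i)$ exactly when $\langle Y,\nu_i\rangle=1/(2t)$. At $y_*$ this happens for $t=s$. The same computation in the target, together with \eqref{eq:null}, gives
\begin{equation}\label{eq:web}
\langle\tilde F(Y),\nu_i'\rangle=\varphi_i(\langle Y,\nu_i\rangle),\qquad 0\le i\le n,
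\end{equation}
where $\varphi_i(1/(2t))=1/(2\theta_i(t))$. Each $\varphi_i$ is continuous and injective. So any $n$ of the right-hand sides define an open map, and hence any $n$ of the $\nu_i'$ are independent. Thus $\nu_0=\sum_{i\ge1}a_i\nu_i$ and $\nu_0'=\sum_{i\ge1}b_i\nu_i'$, with all coefficients nonzero. In the coordinates $u_i=\langle Y,\nu_i\rangle$, $1\le i\le n$, equation \eqref{eq:web} gives
\[
\varphi_0\Big(\sum a_iu_i\Big)=\sum b_i\varphi_i(u_i).
\]
Taking mixed differences in $u_1$ and $u_2$ shows that the small second differences of $\varphi_0$ vanish. So $\varphi_0$ is locally affine. Hence so is every $\varphi_i$, and so is $\tilde F$.

Let $A$ be the linear part of $\tilde F$ near $I(y_*-x_0)$. We have $Q(Ia-Ib)=Q(a-b)/(Q(a)Q(b))$, and the denominator is positive for nearby points $a,b$. So (iii) gives $Q(Av)Q(v)\ge0$ for all $v$. The quadratic form $Q\circ A$ therefore vanishes on the null cone, and so it is a multiple of $Q$. The multiple is positive since $A$ is invertible. It follows that $F$ agrees near $y_*$ with an element of $S$. As $U$ is connected, this element does not depend on $y_*$.
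\end{proof}

\subsection{Spacelike and timelike discs}

\begin{proposition}\label{prop:conf}
Let $(x_k,r_k)$ be a blow-up sequence, and let $f_k\in\overline{\Conf}(M,g)$ satisfy $\norm{f_k}_{B(x_k,100r_k)}\le r_k$. Then a subsequence of $\hat f_k$ converges uniformly on $B_8$ to a M\"obius transformation.
\end{proposition}

\begin{proof}
We may assume that $f_k\in\Conf(M,g)$, at the cost of an error $o(r_k)$. The maps $\hat f_k^{\pm1}$ are defined on $B_{99}$, and they move points there by at most $1+o(1)$. Pass to a subsequence such that the graphs of $\hat f_k$ over $B_{22}$ converge in the Hausdorff distance to a compact set $\Gamma$. Conditions (i) and (ii) of Proposition \ref{prop:relation} hold, and it suffices to verify (iii).

Let $(v_k,w_k)\to(v,w)$ and $(v_k',w_k')\to(v',w')$ be points of these graphs, and suppose that $Q(v-v')>0$. For large $k$, the vector $v_k'-v_k$ lies in the graph of a linear map $A_k:\R^p\to\R^q$ with $\norm{A_k}\le c<1$, where $c$ does not depend on $k$. The disc
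\[
\sigma_k(a)=\big(a,\ (v_k)_-+A_k(a-(v_k)_+)\big),\qquad a\in\R^p,\ |a|\le26,
\]
passes through $v_k$ and $v_k'$, and it lies in $B_{75}$. For large $k$, the metric $g_k$ is positive definite on its tangent spaces. Since $\hat f_k$ is conformal, the same is true for the disc $\hat f_k\sigma_k$. Its tangent vectors $\eta$ therefore satisfy
\begin{equation}\label{eq:slope}
|\eta_-|\le L_k|\eta_+|,\qquad L_k\to1.
\end{equation}

By \eqref{eq:slope}, the Jacobian of $\psi_k=(\hat f_k\sigma_k)_+$ does not vanish, so it has constant sign. Also $|\psi_k(a)-a|\le2$, so $\psi_k$ has degree one over every point $b$ with $|b|<24$. Each such point thus has exactly one preimage. By \eqref{eq:slope} again, the $C^1$ map $b\mapsto(\hat f_k\sigma_k\psi_k^{-1}b)_-$ is $L_k$-Lipschitz on the ball $\{|b|<24\}$. Both $w_k$ and $w_k'$ lie on its graph. In the limit, $Q(w-w')\ge0$.

If $Q(v-v')<0$, the same argument applied to $-g$ gives $Q(w-w')\le0$. This proves (iii).
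\end{proof}

\part{Constructing the Lie Structure and Applications}

In Sections \ref{sec:lie}--\ref{sec:proofs}, the pair $(G,S)$ is either of the two pairs of Section \ref{sec:models}. Propositions \ref{prop:isom} and \ref{prop:conf} and Lemma \ref{lem:constants}(c) give the following in both cases.

\medskip
\noindent\textbf{Compactness Property.} \emph{If $(x_k,r_k)$ is a blow-up sequence and $f_k\in G$ satisfies $\norm{f_k}_{B(x_k,100r_k)}\le\ve r_k$, then a subsequence of $\hat f_k$ converges uniformly on $B_8$ to an element of $\exp\mf b$.}
\medskip

These limits are compatible with products, because an element of $S$ is determined by its restriction to $B_1$.

\section{Tameness and unique continuation}\label{sec:lie}

\subsection{Verifying the criterion}

\begin{lemma}\label{lem:Gtame}
$G$ is tame, with constant $C=100/\ve$.
\end{lemma}

\begin{proof}
Otherwise there are a convergent sequence $x_k$, numbers $\delta_k\to0$, and $f_k\in G$ with $\norm{f_k}_{B(x_k,C\delta_k)}\le\delta_k$ which violate \ref{T1} or \ref{T2}. Put $r_k=\delta_k/\ve$, and let $F\in\exp\mf b$ be a limit of the blow-ups. We have $|F(0)|\le\ve$. By Lemma \ref{lem:constants}(b),
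\[
|F(v)-F(0)|\le\tfrac{11}{10}|v|\ \text{ on }B_2,\qquad |F^2(0)-2F(0)|\le\ve/10.
\]
So $F$ satisfies both inequalities strictly at $0$, with $\delta=\ve$. They then hold for $f_k$ when $k$ is large, a contradiction.
\end{proof}

Put $\eta=1/(18C)$.

\begin{lemma}\label{lem:UC}
In the isometric case, $G$ satisfies {\normalfont(UC)}.
\end{lemma}

\begin{proof}
An affine map with displacement at most $\eta$ on $B_1$ has displacement at most $5\eta$ on $B_4$. By Proposition \ref{prop:isom}, applied to a sequence of counterexamples and to its inverses, every compact set $K$ therefore has the following property. For $x\in K$, $f\in G$, and $r$ smaller than a constant depending only on $K$,
\begin{equation}\label{eq:outward}
\norm{f}_{B(x,r)}\le\eta r\quad\Longrightarrow\quad\norm{f}_{B(x,4r)}\le6\eta r.
\end{equation}

Let $f_k$ be as in (UC), and let $\Omega\neq\emptyset$ be the union of the open sets $V$ with $\norm{f_k}_V\to0$. Suppose that $\Omega\ne M$, and let $K$ be a compact neighborhood of a boundary point of $\Omega$. Take $x\in\Omega$ close to that point, and put $r=\frac12d(x,M\setminus\Omega)$ and $\delta=6\eta r=r/(3C)$. We may assume that $B(x,4r)\subset K$, that $\delta\le\delta_K$, and that \eqref{eq:outward} applies.

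For each fixed $j$, we have $\|f_k^j\|_{B(x,r)}\to0$. So given $m$, \eqref{eq:outward} shows that $\|f_k^j\|_{B(x,4r)}\le\delta$ for all $j\le2^m$ and all large $k$. By Lemma \ref{lem:tame}(a), $\norm{f_k}_{B(x,3r)}\le(2/3)^m\delta$ for these $k$. Since $m$ is arbitrary, the open ball of radius $3r$ about $x$ lies in $\Omega$. This contradicts the choice of $r$.
\end{proof}

Theorem \ref{thm:criterion} now gives the following.

\begin{corollary}\label{cor:lie}
In both cases, $G$ is a Lie group.
\end{corollary}

\subsection{Order of contact}\label{sec:uc}
We measure the size of a transformation by the time its powers take to escape from a small set, as in Gleason's work on Hilbert's fifth problem \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{thm:uc}]
The hypothesis implies that $f(x)=x$ and $\norm{f}_{B(x,r)}=O(r^{1+\theta})$. Let $N(r)$ be the least $j\ge1$ with $\norm{f^j}_{B(x,r)}>\eta r$. If there is no such $j$ for some sufficiently small $r$, then $f$ is the identity on $B(x,r/2)$ by Lemma \ref{lem:tame}(a). In that case $f=\id$ by Lemma \ref{lem:UC}.

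So suppose that $N(r)$ is finite for all small $r$. By the triangle inequality along orbits, there is $c>0$ such that
\begin{equation}\label{eq:escape}
N(r)\ge cr^{-\theta},\qquad \|f^{N(r)}\|_{B(x,r)}=(\eta+o(1))\,r\qquad\text{as }r\to0.
\end{equation}
Fix $\Lambda$ with $\Lambda^\theta>2$. We claim that $N(r/\Lambda)\le2N(r)$ for all small $r$. Suppose that this fails along a sequence $r_k\to0$. By Proposition \ref{prop:isom}, we may assume that the blow-ups of $f^{\pm N(r_k)}$ at $(x,r_k)$ converge to $F^{\pm1}$, where $F$ is linear. By \eqref{eq:escape}, after replacing $F$ by $F^{-1}$ if necessary, the operator norm of $F-\id$ equals $\eta$. Then $\norm{F^2-\id}\ge2\eta-\eta^2>\eta$. Since $F^2$ is linear,
\[
\|f^{2N(r_k)}\|_{B(x,r_k/\Lambda)}>\eta r_k/\Lambda
\]
for large $k$, which proves the claim. Iterating it gives $N(\Lambda^{-i}r)\le2^iN(r)$ for all $i$. This contradicts \eqref{eq:escape}.

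For the last assertion, apply the first to $f_2^{-1}f_1$, where $f_1$ and $f_2$ have the same $1$-jet at $x$.
\end{proof}

\section{One-parameter subgroups}

Let $\mf g$ be the Lie algebra of $G$. Its elements generate continuous flows on $M$, which are not known to have velocity fields. We recover vector fields in the blow-up limit.

\begin{lemma}\label{lem:flows}
Let $(x_k,r_k)$ be a blow-up sequence, $\tau>0$ and $X_k\in\mf g$. Suppose that $\norm{\exp tX_k}_{B(x_k,100r_k)}\le\ve r_k$ for $|t|\le\tau$. After passing to a subsequence, there is $Y\in\mf s$ with $|Y|\le1/\tau$ such that the blow-ups of $\exp t_kX_k$ converge to $\exp tY$ uniformly on $B_8$ whenever $t_k\to t$ in $[-\tau,\tau]$. If $Y=0$, then along this subsequence
\begin{equation}\label{eq:trivial}
\sup_{|t|\le T}\norm{\exp tX_k}_{B(x_k,r_k)}=o(r_k)\qquad\text{for every }T>0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\tau=1$. By the Compactness Property and a diagonal argument, we may assume that for every $i\ge0$ the blow-ups of $\exp2^{-i}X_k$ converge to $\exp Y_i$, where $Y_i\in\mf b$. Then $\exp2Y_{i+1}=\exp Y_i$. By Lemma \ref{lem:constants}(a), $Y_i=2^{-i}Y$ with $Y=Y_0$. Taking products gives the claim for constant sequences $t_k=t$ with $t$ dyadic.

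Next, let $|s_k|\le2^{-i}$, and let $\exp Z$, $Z\in\mf b$, be a limit point of the blow-ups of $\exp s_kX_k$. Then $\exp2^jZ\in\exp\mf b$ for all $j\le i$. Applying Lemma \ref{lem:constants}(a) repeatedly gives $|Z|\le2^{-i}$. For a general sequence $t_k\to t$, write $t_k=t'+s_k$ with $t'$ dyadic and close to $t$. Every limit point of the blow-ups has the form $\exp(t'Y)\exp Z$ with $Z$ small. Letting $t'\to t$ shows that it equals $\exp tY$.

If $Y=0$, the blow-ups of $\exp tX_k$ converge to the identity on $B_8$, uniformly for $|t|\le1$. Composing a bounded number of them gives \eqref{eq:trivial}.
\end{proof}

Proposition \ref{prop:conf} only controls a map on a smaller ball, so \eqref{eq:outward} is not available in the conformal case. For flows we can replace it by a maximum principle. Given $X\in\mf g$ and $\rho>0$, define the \emph{escape rate}
\[
u_{X,\rho}(y)=\big(\inf\{|t|:d(\exp(tX)y,y)\ge\ve\rho\}\big)^{-1}\in[0,\infty).
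\]
This function is upper semicontinuous, and $u_{cX,\rho}=|c|\,u_{X,\rho}$.

\begin{lemma}\label{lem:max}
In the conformal case, fix $x\in M$. There are $R\ge10$ and $\rho_0>0$ such that for all $\rho\le\rho_0$, $X\in\mf g$ and $y\in M$,
\[
u_{X,\rho}(y)\le e^{d(x,y)/\rho}\max_{B(x,R\rho)}u_{X,\rho}.
\]
\end{lemma}

\begin{proof}
Since $M$ is compact, the function $e^{-d(x,y)/\rho}u_{X,\rho}(y)$ attains its maximum. It suffices to show that a positive maximum can only be attained in $B(x,R\rho)$. Otherwise there are $\rho_k\to0$, elements $X_k$, and maximum points $y_k$ with $d(x,y_k)/\rho_k\to\infty$. Write $u_k=u_{X_k,\rho_k}$. We may assume that $y_k$ converges and that $u_k(y_k)=1$. Then
\begin{equation}\label{eq:weight}
u_k(y)\le\exp\big((d(x,y)-d(x,y_k))/\rho_k\big)\qquad\text{for all }y\in M.
\end{equation}
In particular, $u_k\le e^s$ on $B(y_k,s\rho_k)$ for every $s>0$. So Lemma \ref{lem:flows} applies to $(y_k,\rho_k)$ with $\tau=e^{-101}$, and it gives a field $Y\in\mf s$. Since $u_k(y_k)=1$, conclusion \eqref{eq:trivial} fails for $T=1$. Hence $Y\ne0$.

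Fix $s\ge1$. Let $y_k'$ be the point at distance $s\rho_k$ from $y_k$ on a shortest path to $x$. By \eqref{eq:weight}, $u_k\le e^{100-s}$ on $B(y_k',100\rho_k)$. Apply Lemma \ref{lem:flows} to $(y_k',\rho_k)$, using the same chart $\kappa$ and $\tau=e^{s-101}$. It gives a field $Y_s$ with $|Y_s|\le e^{101-s}$. In the coordinates of the first blow-up, we may assume that $y_k'$ converges to a point $v_s$ with $|v_s|=s$.

Apply Lemma \ref{lem:flows} a third time, to $(y_k,s\rho_k)$ with $\tau=e^{-100s-1}$. It shows that, in the coordinates of the first blow-up and for small $t$, the maps $\exp tX_k$ converge on all of $B_{8s}$ to the flow of a single polynomial vector field. This field equals $Y$ near $0$, and it equals $Y_s(\cdot-v_s)$ near $v_s$. So $Y=Y_s(\cdot-v_s)$. These fields have degree at most two, and hence
\[
|Y|\le c(1+s^2)\,|Y_s|\le c(1+s^2)e^{101-s},
\]
where $c$ does not depend on $s$. Letting $s\to\infty$ gives $Y=0$, a contradiction.
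\end{proof}

We return to both cases. Fix $x\in M$, and for small $r$ define
\[
U_r=\Big\{X\in\mf g:\ \max_{|t|\le1}\norm{\exp tX}_{B(x,100r)}<\ve r/10\Big\}.
\]
This is an open, symmetric and star-shaped neighborhood of $0$.

\begin{lemma}\label{lem:Ur}
For small $r$, the set $U_r$ is bounded. Moreover, if $r_k\to0$ and $X_k\in\mf g$ satisfy \eqref{eq:trivial} with $x_k=x$, then $X_k\in U_{r_k}$ for large $k$.
\end{lemma}

\begin{proof}
If $U_r$ is unbounded, then its closure contains a line $\R X$ with $X\ne0$. By Lemma \ref{lem:tame}(a) with $\delta=\ve r/10$, the flow of $X$ fixes $B(x,70r)$ pointwise. In the isometric case, the flow is trivial by Lemma \ref{lem:UC}. In the conformal case, Lemma \ref{lem:max} gives $u_{X,\rho}\equiv0$ for all small $\rho$, so it is again trivial. This contradicts $X\ne0$.

In the isometric case, the second claim follows from Proposition \ref{prop:isom}, since an affine map which fixes $B_1$ pointwise is the identity. In the conformal case, put $\rho_k=r_k/R$ and $T=2e^{100R}$. By \eqref{eq:trivial}, $u_{X_k,\rho_k}\le1/T$ on $B(x,R\rho_k)$ for large $k$. By Lemma \ref{lem:max}, $u_{X_k,\rho_k}\le1/2$ on $B(x,100r_k)$. So for $|t|\le1$, points of this ball move by less than $\ve\rho_k\le\ve r_k/10$.
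\end{proof}

\section{Proofs of Theorems \ref{thm:isom} and \ref{thm:conf}}\label{sec:proofs}

We use the Borsuk--Ulam theorem in the following form \cite[Section 4]{Deimling}. If $U\subset\R^N$ is a bounded, open, symmetric neighborhood of $0$ and $m<N$, then every odd continuous map $\partial U\to\R^m$ has a zero.

\begin{proof}[Proof of Theorems \ref{thm:isom} and \ref{thm:conf}]
By Corollary \ref{cor:lie}, it remains to show that $\dim\mf g\le m$, where $m=\dim\mf s$. Choose a continuous linear map $\ell:C^0(B_1,\R^n)\to\R^m$ which is injective on $\mf s$. On $B_1$ we have
\[
\exp(\tau Y)-\exp(-\tau Y)=2\tau Y+O(\tau^2|Y|^2).
\]
So we can fix $\tau\in(0,1]$ such that
\begin{equation}\label{eq:detect}
\ell\big(\exp(\tau Y)-\exp(-\tau Y)\big)\ne0\qquad\text{for all }Y\in\mf b\setminus\{0\}.
\end{equation}

Suppose that $\dim\mf g>m$, and take a blow-up sequence $(x,r_k)$. For large $k$, the map
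\[
X\longmapsto\ell\big(\iota_k^{-1}\exp(\tau X)\,\iota_k-\iota_k^{-1}\exp(-\tau X)\,\iota_k\big)
\]
is defined, odd and continuous on $\partial U_{r_k}$. By Lemma \ref{lem:Ur} and the Borsuk--Ulam theorem, it has a zero $X_k\in\partial U_{r_k}$. Apply Lemma \ref{lem:flows} on the time interval $[-1,1]$ to obtain a limit $Y\in\mf b$. By \eqref{eq:detect}, $Y=0$. So \eqref{eq:trivial} holds along a subsequence, and Lemma \ref{lem:Ur} gives $X_k\in U_{r_k}$ for large $k$ in this subsequence. This is impossible, since $U_{r_k}$ is open.
\end{proof}

\section{Applications of the main theorems}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:arc}]
The group $H$ is a subgroup of the Lie group $\overline H$, so it has no small subgroups. By Yamabe's theorem \cite{Yamabe}, a path-connected subgroup of a Lie group is a connected immersed Lie subgroup. Its dimension is at most that of the ambient group.
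\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lagr}]
Write $v=v^s+v^u$ according to the splitting. The quadratic form $g(v)=\omega(v^s,v^u)$ is continuous, nondegenerate and invariant. The closure in question is thus a closed subgroup of $\overline{\Isom}(M,g)$, which is a Lie group by Theorem \ref{thm:isom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $d$ come from any Riemannian metric, and define blow-ups as in Section \ref{sec:blowups}. By Theorem \ref{thm:criterion}, it suffices to show that the closure $G$ is tame. Otherwise there are $x_k\to x_\infty$, $\delta_k\le k^{-2}$, and $f_k\in G$ with $\norm{f_k}_{B(x_k,k\delta_k)}\le\delta_k$ which violate \ref{T1} or \ref{T2}. Translations satisfy both conditions strictly. So it suffices to show that the blow-ups at $(x_k,\delta_k)$ have a subsequence converging locally uniformly to a translation. For this we may assume that each $f_k$ is a $C^1$ automorphism.

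Consider the constant coefficient operator $Pu=([Du,A_i(x_\infty)])_{i\le m}$. Its symbol is injective by hypothesis. Fix a finite exponent $s>n$. By the Mikhlin multiplier theorem \cite[Chapter IV]{Stein}, $\norm{Du}_{L^s}\le c\norm{Pu}_{L^s}$ for all compactly supported $C^1$ maps $u$. Since $f_k$ preserves the continuous fields $A_i$, we have $|P\hat f_k|\le o(1)|D\hat f_k|$ uniformly on compact sets.

Apply the estimate to $\chi\hat f_k$, where $\chi$ is a cutoff function, and absorb the term $o(1)\|\chi D\hat f_k\|_{L^s}$ into the left side. This bounds $\hat f_k$ in $W^{1,s}_{\mathrm{loc}}$. So a subsequence converges locally uniformly to a map $F$ with $PF=0$. The map $F-\id$ is bounded, and it is also annihilated by $P$. Its Fourier transform is therefore supported at the origin, so it is constant.
\end{proof}

\end{document}
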